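\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0.2em, itemsep=0.2em, leftmargin=2em}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\DeclareMathOperator{\arctanh}{arctanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Foliations by $H$-tubes around an arbitrary geodesic]{Foliations by constant mean curvature tubes around an arbitrary geodesic in $\E(\kappa,\tau)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

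\begin{abstract}
For every non-vertical geodesic of every homogeneous $3$-manifold $\E(\kappa,\tau)$ with $\kappa\neq4\tau^2$, we decide whether the invariant constant mean curvature tubes around it form a foliation, and we find the foliated region. If $\kappa\leq0$, the tubes are always embedded and always foliate, but they fill the complement of the geodesic only if its projection is neither a circle nor a horocycle. If $\kappa>0$, they foliate exactly when the angle between the geodesic and the fibers does not exceed a critical angle and, in Berger spheres, an explicit quantity is an integer. The restriction on the angle is void if and only if $(1-x_0^2)\kappa\leq4\tau^2$, where $x_0\arctanh(x_0)=1$. This extends Manzano's foliation theorem for horizontal geodesics.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space and in the round sphere, the surfaces equidistant from a geodesic have constant mean curvature and form a foliation. Consider instead a space $\E(\kappa,\tau)$ with $\kappa\neq4\tau^2$ and a geodesic $\Gamma$ making an angle $\vartheta\in(0,\frac\pi2]$ with the fibers. The role of the equidistant surfaces is now played by the \emph{$H$-tubes}, the surfaces of constant mean curvature $H$ that are swept out by a closed profile curve under the translations along $\Gamma$. The question is whether they still foliate.

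For horizontal geodesics ($\vartheta=\frac\pi2$) the answer is known. After the case of $\mathbb H^2\times\R$ had been treated by Manzano and Torralbo~\cite[Lem.~2.1]{MT}, Manzano~\cite[Thm.~4.1]{Man} proved that the horizontal tubes foliate if and only if
\begin{equation}\label{eq:manzano}
(1-x_0^2)\kappa\leq4\tau^2,
\end{equation}
where $x_0\approx0.833557$ is the positive root of $x\arctanh(x)=1$. Much less is known for other geodesics. Tilted tubes in $\mathbb H^2\times\R$ appear in the work of Vr\v{z}ina~\cite{Vrzina}, and K\"ase~\cite{Kase} constructed tubes around the geodesics that are orbits of screw motions. K\"ase and Torralbo~\cite{KT} studied the global geometry of the latter. For $\kappa\leq0$ they proved embeddedness near both ends of the family. For $\kappa>0$ they showed that a subfamily foliates an open set, and found cases in $\mathbb S^2\times\R$ and in Berger spheres where the foliation is global. The main obstacle to a full answer is that, when $\tau\cos\vartheta\neq0$, the profile curves lose a symmetry and are known only through a period problem.

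In this paper we answer the question for all $\kappa$, $\tau$ and $\vartheta$. Let
\[\delta=\kappa-4\tau^2,\qquad D=\kappa\sin^2\vartheta+4\tau^2\cos^2\vartheta,\]
and take $\tau\geq0$. Our main result, Theorem~\ref{thm:foliation}, states that the whole family of tubes around $\Gamma$ is a foliation of an open set if and only if
\[\vartheta\leq\vartheta_*(\kappa,\tau)\qquad\text{and, in a Berger sphere,}\qquad\frac{8\tau\sqrt D}{\delta\cos\vartheta+2\tau\sqrt D}\in\Z.\]
The critical angle $\vartheta_*$ is determined in Theorem~\ref{thm:nested}. It equals $\frac\pi2$ exactly when~\eqref{eq:manzano} holds, so horizontal geodesics are the worst case for the first condition, and it is never smaller than $\arcsin(x_0)\approx56.47^\circ$. The second condition holds for horizontal geodesics and selects finitely many other angles in each Berger sphere. We claim no novelty in the symmetric case $\kappa>0$, $\tau\cos\vartheta=0$.

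If $\kappa\leq0$, both conditions are void, so all tubes are embedded and they always foliate. They fill $\E(\kappa,\tau)-\Gamma$ if $\Gamma$ projects onto a geodesic or a hypercycle. If it projects onto a horocycle or a circle, they fill a proper subset, and Proposition~\ref{prop:global} shows that no other foliation by invariant cylinders of constant mean curvature fills $\E(\kappa,\tau)-\Gamma$ either. The same proposition contains the analogous statement for Berger spheres.

Section~\ref{sec:preliminaries} introduces coordinates adapted to $\Gamma$. In Section~\ref{sec:tubes} we start from the first integral used in~\cite{Kase,Man} and show that the tubes are parametrized by $H$ in an interval $(H_0,\infty)$. This was conjectured in~\cite{KT} for screw motions; for us it is a preliminary step, which we prove because we need the formulas involved. Section~\ref{sec:variation} is the core of the paper. In~\cite{Man}, the horizontal problem is reduced to the variation of the height at a single point of the profile. We adapt this idea, although the relevant point is no longer the highest one and the height is not explicit. The variation turns out to depend only on the two extreme values of a coordinate along the profile, and we control its sign by moving these values with M\"obius transformations.

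\section{Preliminaries}\label{sec:preliminaries}

The space $\E(\kappa,\tau)$ is simply connected and carries a Riemannian submersion $\pi:\E(\kappa,\tau)\to\M^2(\kappa)$ with bundle curvature $\tau$, whose fibers are tangent to a unit Killing field $\xi$. The constants $\kappa$ and $\tau$ determine such a submersion locally, see~\cite{Dan,Man14}. We assume throughout that $\tau\geq0$ and $\delta\neq0$. Geodesics make a constant angle with the fibers, and those with the same angle are congruent. Fix $\vartheta\in(0,\frac\pi2]$, let $c=\cos\vartheta$, and define
\[w(x)=c+2\tau x,\qquad q(x)=\sqrt{1-\delta x^2},\qquad P(x)=q^2-w^2=1-c^2-4\tau cx-\kappa x^2.\]
The discriminant of $P$ is $4D$. The function $p(x)=x/q(x)$ is odd and strictly increasing, and $q'=-\delta p$. Let $I=(x_-,x_+)$ be the component of $\{P>0\}$ containing $0$, and endow $I\times\R^2$ with the metric
\begin{equation}\label{eq:metric}
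\frac{\df x^2}{P}+P\,\df t^2+(\df z+w\,\df t)^2.
\end{equation}
The first two terms form a metric of curvature $-\frac12P''=\kappa$ with area form $\df x\wedge\df t$, and $\df(w\,\df t)=2\tau\,\df x\wedge\df t$. Hence there is a local isometry $\Theta:I\times\R^2\to\E(\kappa,\tau)$ taking $\partial_z$ to $\xi$. The length $q$ of the Killing field $\partial_t$ is critical at $x=0$, so the line $x=z=0$ is mapped to a geodesic $\Gamma$, whose angle with the fibers is $\vartheta$. The flow of $\partial_t$ gives the translations along $\Gamma$. There are three cases.

\medskip\noindent\textbf{Case A} ($D<0$, or $\kappa=c=0$). Here $\kappa\leq0$, $I=\R$, and $\pi(\Gamma)$ is a geodesic or a hypercycle.

\smallskip\noindent\textbf{Case B} ($D=0$ and $\kappa<0$). Here $\tau c>0$, $P=-\kappa(x_+-x)^2$, $x_-=-\infty$, and $\pi(\Gamma)$ is a horocycle.

\smallskip\noindent\textbf{Case C} ($D>0$). Here $x_+$ is a simple root of $P$ and $\pi(\Gamma)$ is a circle. If $\kappa\leq0$, then $x_-=-\infty$. If $\kappa>0$, then $x_\pm=(-2\tau c\pm\sqrt D)/\kappa$.

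\medskip
In Cases A and B the metric~\eqref{eq:metric} is complete and $\Theta$ is an isometry. In Case C, $\sqrt D\,t$ is a polar angle in $\M^2(\kappa)$, and $\Theta$ is the universal covering of the complement of one or two fibers. These fibers, the \emph{axes}, correspond to the finite endpoints of $I$. The field $\partial_t-w(x_\pm)\partial_z$ vanishes on an axis and generates the rotations about it, with period $2\pi/\sqrt D$. As $\E(\kappa,\tau)$ is simply connected, the deck group is generated by the full turns
\begin{equation}\label{eq:deck}
(x,t,z)\mapsto\bigl(x,t+\tfrac{2\pi}{\sqrt D},z-\Lambda_\pm\bigr),\qquad\Lambda_\pm=\tfrac{2\pi}{\sqrt D}\,w(x_\pm),
\end{equation}
where only the upper sign occurs if $\kappa\leq0$. Note that $w(x_+)=q(x_+)$.

Given an interval $[a,b]$, we will always write
\[\mu=\tfrac{a+b}2,\qquad\rho=\tfrac{b-a}2,\qquad r(x)=(b-x)(x-a),\qquad u(x)=\sqrt{\tfrac{b-x}{x-a}}.\]
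If $a<\eta<b$ and $g$ is analytic near $[\eta,b]$, Hadamard's finite part $\fp_\eta^bg\,r^{-3/2}\df x$ is half the integral along a thin complex loop based at $\eta$ that winds once around $b$. It equals $-\Psi(\eta)$, where $\Psi$ is the primitive whose expansion at $b$ has only odd powers of $\sqrt{b-x}$, and it agrees with the usual integral if the latter converges. Being a contour integral, it admits analytic changes of variable, differentiation with respect to parameters and integration by parts, with no boundary term at $b$. Finite parts at $a$ are defined in the same way.

Finally, we will often use the following elementary fact.
\begin{enumerate}[label=$(\star)$]
\item A continuous function on an interval that has negative derivative at each of its zeros vanishes at most once. If it vanishes, it is positive before its zero and negative after it.
\end{enumerate}

\section{Invariant $H$-tubes around a geodesic}\label{sec:tubes}

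A curve in the strip $I\times\R$ with coordinates $(x,z)$ generates, through the flow of $\partial_t$ and the map $\Theta$, an invariant surface in $\E(\kappa,\tau)$. As in~\cite{Kase}, we call this surface an \emph{$H$-tube} if the curve is closed and the mean curvature is a constant $H\geq0$.

\begin{lemma}\label{lem:family}
There is $H_0\geq0$ such that an $H$-tube $T_H$ exists if and only if $H>H_0$. It is unique up to vertical translations. After such a translation, its profile is a Jordan curve
\[C_H=\{(x,z):a\leq x\leq b,\ |z|=z_H(x)\},\]
which depends analytically on $H$ and shrinks to the origin as $H\to\infty$. Moreover, $\frac{\df a}{\df H}>0>\frac{\df b}{\df H}$ and $a<0<b\leq-a$, with $b=-a$ if and only if $\tau c=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the period.} The volume element of~\eqref{eq:metric} is $\df x\,\df t\,\df z$, and the area element of an invariant surface is $(q^2x'^2/P+Pz'^2)^{1/2}$. Parametrize the profile so that $qx'=\sqrt P\cos\sigma$ and $\sqrt Pz'=\sin\sigma$. The Euler--Lagrange equation of area minus $2H$ times volume is then $q\sigma'=2H-\frac{P'(x)}{2\sqrt P}\sin\sigma$. It follows that $\sqrt P\sin\sigma=m(x):=2Hx-J$ for a constant $J$, whence
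\[q^2x'^2=R(x):=P-m^2,\qquad z'=m/P.\]
Suppose that the range of $x$ is an interval $[a,b]\subset I$ with $a<b$, as is the case for a closed curve. Then $R=Kr$ with $K=4H^2+\kappa>0$, and the curve is given by
\begin{equation}\label{eq:profile}
x=\mu+\rho\cos\varphi,\qquad\frac{\df z}{\df\varphi}=\frac{mq}{\sqrt KP},\qquad\varphi\in\R.
\end{equation}
We normalize $z=0$ at $\varphi=0$. The curve closes if and only if the period
\[\Pi(H,J)=\int_a^b\frac{mq}{P\sqrt R}\,\df x\]
vanishes. Since $m^2=P>0$ at $a$ and $b$, this forces $m$ to change sign, at the point $e=J/(2H)$. We may therefore work in $\mathcal D=\{(H,J):H>0,\ K>0,\ e\in I\}$. For $(H,J)\in\mathcal D$, the polynomial $R$ is positive at $e$ and negative near both ends of $I$, so it has roots $a<e<b$ in $I$. With $f_a=\sqrt{P(a)}$ and $f_b=\sqrt{P(b)}$, we have $m(a)=-f_a$, $m(b)=f_b$, and
\begin{equation}\label{eq:identities}
4H\rho=f_a+f_b,\qquad D=K(K\rho^2-f_af_b).
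\end{equation}
The second identity comes from computing the discriminant of $P=m^2+Kr$. If $\Pi=0$, then $z_H(x)=\int_x^bmq/(P\sqrt R)$ vanishes at $a$ and $b$, increases on $[a,e]$ and decreases on $[e,b]$. Hence the profile is a Jordan curve.

\emph{Step 2: an auxiliary function.} For $(H,J)\in\mathcal D$, let $Z(x)=\int_x^bm/(P\sqrt R)$. In terms of $u$, we have $m=\frac{f_b-f_au^2}{1+u^2}$ and $\sqrt r=\frac{2\rho u}{1+u^2}$, so that
\begin{equation}\label{eq:Zu}
\frac{\df Z}{\df u}=\frac2{\sqrt K}\,\frac{f_b-f_au^2}{4K\rho^2u^2+(f_b-f_au^2)^2}.
\end{equation}
By~\eqref{eq:identities}, this integrates to
\begin{equation}\label{eq:Z}
Z=\int_0^S\frac{\df\zeta}{1+D\zeta^2},\qquad S=\frac{2u}{\sqrt K(f_b+f_au^2)},\qquad1+DS^2=\frac{(1+u^2)^2P}{(f_b+f_au^2)^2}.
\end{equation}
Thus $Z$ is positive on $(a,b)$ and vanishes at both ends, and integration by parts gives $\Pi=-\delta\int_a^bpZ\,\df x$. In particular, $\Pi=0$ implies $a<0<b$. Define
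\[N_\pm=\int_a^bp\,u^{\mp1}\df x=\rho\int_0^\pi p(\mu+\rho\cos\varphi)(1\pm\cos\varphi)\,\df\varphi.\]
As $p$ is odd and increasing, $N_+>N_-$ and $N_++N_-$ has the sign of $\mu$. We claim that
\begin{equation}\label{eq:key}
\Pi=0\quad\Longrightarrow\quad N_-<0<N_+.
\end{equation}

Integrating $\frac{\df}{\df x}\arcsin\frac m{\sqrt P}=\frac{2H}{\sqrt R}+\frac12P'Z'$ over $[a,b]$ gives $\pi=\frac{2\pi H}{\sqrt K}+\kappa\int_a^bZ$. Therefore $\int_a^bZ=\pi/(\sqrt K(\sqrt K+2H))$, which holds for $\kappa=0$ as well by continuity. Since $\int_a^bu=\pi\rho$, the function $Z-\lambda u$ has zero integral over $[a,b]$ for
\[\lambda=\frac1{\rho\sqrt K(\sqrt K+2H)}<\frac2{\sqrt K(f_a+f_b)}<\frac{\df Z}{\df u}\Big|_{u=0}.\]
By~\eqref{eq:Zu}, $\frac{\df Z}{\df u}-\lambda$ has the sign of a quadratic polynomial in $u^2$ that is positive at $0$ and has negative leading coefficient. So, as $u$ grows, $Z-\lambda u$ first increases from $0$ and then decreases to $-\infty$. Hence there is $x_1$ such that $Z-\lambda u$ has the sign of $x-x_1$ on $(a,b)$, and
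\[\int_a^bpZ-\lambda N_-=\int_a^b(p-p(x_1))(Z-\lambda u)>0.\]
Exchanging $u$ with $1/u$ and $f_a$ with $f_b$ leaves $S$ unchanged, and the same argument gives $\int_a^bpZ<\lambda N_+$. This proves~\eqref{eq:key}.

\emph{Step 3: solving the period problem.} The derivative of $m/(P\sqrt{P-m^2})$ with respect to $m$ is $R^{-3/2}$, so
\[\partial_J\Pi=-K^{-3/2}\fp_a^bq\,r^{-3/2}\df x,\qquad\partial_H\Pi=2K^{-3/2}\fp_a^bxq\,r^{-3/2}\df x.\]
Using $u'=-\rho(b-x)r^{-3/2}$ and $(1/u)'=\rho(x-a)r^{-3/2}$ to integrate by parts, we get
\[\rho\fp_a^b(b-x)q\,r^{-3/2}\df x=-\delta N_-,\qquad\rho\fp_a^b(x-a)q\,r^{-3/2}\df x=\delta N_+.\]
Adding these identities shows that $\partial_J\Pi\neq0$ on $\mathcal D$. They also show that
\begin{equation}\label{eq:y}
\fp_a^b(x-y)q\,r^{-3/2}\df x=0\qquad\text{for}\quad y=y(a,b):=\mu+\rho\,\frac{N_++N_-}{N_+-N_-}.
\end{equation}
Consequently, for each $H$ there is at most one $J$ with $\Pi=0$. The set of $H$ for which there is one is open, and on this set $J$ is analytic with $\frac{\df J}{\df H}=2y$. By~\eqref{eq:key}, we have $a<y<b$. Along the family $\partial_Hm=2(x-y)$, and differentiating $R(a)=R(b)=0$ yields
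\[\frac{\df a}{\df H}=\frac{2f_a(y-a)}{K\rho}>0,\qquad\frac{\df b}{\df H}=-\frac{2f_b(b-y)}{K\rho}<0.\]
So $e$ stays in a compact subset of $I$ as $H$ increases, and every solution continues to all larger values of $H$. Solutions exist for large $H$: for fixed $e\neq0$, the interval $[a,b]$ shrinks to $e$ as $H\to\infty$, so $\int pZ$ eventually has the sign of $e$. Hence tubes exist exactly for $H$ in an interval $(H_0,\infty)$. As $H\to\infty$, we have $\rho\to0$ by~\eqref{eq:identities}, and $S\leq(Kf_af_b)^{-1/2}\to0$. Integrating from the endpoint that lies on the same side of $e$ as $x$, we see that
\begin{equation}\label{eq:compare}
Z(x)\min_{[a,b]}q\leq z_H(x)\leq Z(x)\max_{[a,b]}q,
\end{equation}
so $C_H$ shrinks to the origin.

\emph{Step 4: the sign of $\mu$.} If $\tau c=0$, then $P$ is even, the solution is $J=0$, and $\mu=0$. Assume that $\tau c>0$. By~\eqref{eq:Z}, $Z(\mu+v)-Z(\mu-v)$ has the sign of $f_a-f_b$ for $0<v<\rho$, and hence so does $\int p(x-\mu)Z(x)\,\df x$. On the other hand, $p(x)-p(x-\mu)$ has the sign of $\mu$. Since $\int pZ=0$, the sign of $\mu$ is that of $f_b-f_a$. Now $f_a^2-f_b^2=4\rho(2\tau c+\kappa\mu)$, so $\mu$ never vanishes, and $f_a>f_b$ for large $H$. We conclude that $\mu<0$ and $f_a>f_b$ for all $H>H_0$.
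\end{proof}

From now on, $T_H$ is the tube generated by $C_H$. Let $\Omega_H$ be the open disk bounded by $C_H$, let $\Omega=\bigcup_{H>H_0}\Omega_H$, and let $a_0$ and $b_0$ be the limits of $a$ and $b$ as $H\to H_0$. The next lemma describes this end of the family. For $\tau c>0$, the limit in Case C is a surface of sphere type in the terminology of~\cite{Kase}; see also~\cite[\S3]{KT}.

\begin{lemma}\label{lem:end}
We have $b_0=x_+$, and the following statements hold as $H\to H_0$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item In Case A, $4H_0^2+\kappa=0$ and $\Omega=\R^2$.
\item In Case B, $4H_0^2+\kappa=0$ and $\Omega=(a_0,x_+)\times\R$, with $a_0$ finite.
\item In Case C, $\max z_H\to h_0:=\frac14\Lambda_+$. If $\tau c=0$, then $H_0=0$, $a_0=x_-$, and $z_H\to h_0$ on $I$. If $\tau c>0$, then $4H_0^2>\max\{0,-\kappa\}$, $a_0>x_-$, and on $(a_0,x_+)$ the functions $z_H$ converge to a function increasing from $0$ to $h_0$.
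\item If $\kappa>0$ and $\tau c>0$, then $(a,b,d)=(a_0,x_+,x_-)$ satisfies
\begin{equation}\label{eq:limit}
\int_a^b\frac{q(x)-q(b)}{(x-d)\sqrt{(b-x)(x-a)}}\,\df x=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $[a_0,b_0]$ were a compact subset of $I$, then $(H,J)$ would converge to a zero of $\Pi$ in $\mathcal D$, and the family would extend beyond $H_0$. If $\kappa>0$, this gives $b_0=x_+$ because $f_b\leq f_a$. If $\kappa\leq0$, we cannot have $a\to-\infty$ with $b$ bounded, since $N_+$ would become negative. So again $b_0=x_+$, and $a_0$ is finite if and only if $x_+$ is finite.

In Cases A and B, \eqref{eq:identities} gives $2H\to\sqrt{-\kappa}$, that is, $K\to0$. By~\eqref{eq:compare}, it suffices to check that $Z(x)\to\infty$ for each $x\in(a_0,b_0)$. If $D<0$, this follows from $1+DS^2\leq P/f_b^2\to0$. If $D=0$, then $f_b/u+f_au$ stays bounded, so $Z=S\to\infty$.

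In Case C, we have $f_b\to0$, so $K\rho\to\sqrt D$ by~\eqref{eq:identities}. Moreover,
\begin{equation}\label{eq:zH}
Z=\tfrac1{\sqrt D}\arctan(\sqrt DS),\qquad z_H(x)=q(x)Z(x)+\int_x^bq'Z.
\end{equation}
If $a_0=x_-$, then also $f_a\to0$, so $H_0=0$ and $Z\to\pi/(2\sqrt D)$ boundedly. This gives $z_H\to h_0$ and $\int_Ip=0$, and the latter means that $\tau c=0$. Conversely, if $\tau c=0$, then $a_0=-b_0=x_-$ and $\max z_H=z_H(0)$.

Assume now that $\tau c>0$. Then $f_a$ has a positive limit, so $H_0>0$ and $e\to x_+$. Since $S(e)=(Kf_af_b)^{-1/2}\to\infty$, \eqref{eq:zH} shows that $\max z_H=z_H(e)\to h_0$. On $(a_0,b_0)$,
\begin{equation}\label{eq:psi}
\sqrt DZ\longrightarrow\psi:=\arctan\frac1{su},\qquad s=\frac{2H_0}{\sqrt{4H_0^2+\kappa}}.
\end{equation}
The condition $\int pZ=0$ becomes $\int p\psi=0$, or equivalently $\int(q-q(b_0))\,\df\psi=0$. Thus $z_H(x)\to D^{-1/2}\int_{a_0}^xq\,\df\psi$, which completes (c). In the situation of (d), we have $P=\kappa(b-x)(x-d)$, and~\eqref{eq:identities} gives
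\begin{equation}\label{eq:omega}
s^2=\frac{a-d}{b-d},\qquad\df\omega:=\frac2\pi\,\df\psi=\frac{\sqrt{(a-d)(b-d)}}{\pi(x-d)\sqrt r}\,\df x.
\end{equation}
This proves~\eqref{eq:limit}.
\end{proof}

\section{Variation of the profile curves}\label{sec:variation}

We now determine when the curves $C_H$ are pairwise disjoint. Consider the set
\[\mathcal R=\{(a,b):a<b\leq-a,\ \delta a^2<1,\ N_+>0\},\]
which contains the pairs given by Lemma~\ref{lem:family}. On $\mathcal R$ we have $a<y\leq\mu\leq0<b$, and $y<\mu$ if $\mu<0$. For $a<\eta<b$, define
\[A(a,b,\eta)=\fp_\eta^b(x-\eta)q\,r^{-3/2}\df x,\qquad B(a,b,\eta)=\fp_a^\eta(\eta-x)q\,r^{-3/2}\df x.\]
By~\eqref{eq:y}, these agree at $\eta=y$. Their common value $F(a,b)$ is an analytic function on a neighborhood of $\mathcal R$. It depends on $\kappa$, $\tau$ and $\vartheta$ only through $\delta$.

\begin{lemma}\label{lem:criterion}
Evaluate $F$ along the family of tubes, and let $H_1\geq H_0$.
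\begin{enumerate}[label=\emph{(\alph*)}]
\item If $F<0$ for all $H>H_1$, then the curves $C_H$, $H>H_1$, are the leaves of an analytic foliation of $\bigcup_{H>H_1}\Omega_H-\{(0,0)\}$.
\item If $F>0$ for some $H$, then $C_H$ meets $C_{H'}$ for all $H'>H$ close to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in Step 3 above, $\partial_Hz_H(\eta)=2K^{-3/2}\fp_\eta^b(x-y)q\,r^{-3/2}\df x$. This function of $\eta$ increases on $(a,y)$ and decreases on $(y,b)$, so its maximum is $2K^{-3/2}F$.

In (a), both the interval $[a,b]$ and the function $z_H$ decrease strictly with $H$, so the curves are disjoint. The Jacobian of the map $(H,\varphi)\mapsto(x,z)$ given by~\eqref{eq:profile} is $\rho|\sin\varphi|\,\partial_Hz_H$ if $\sin\varphi\neq0$, and it is $\frac{\df b}{\df H}\frac{\df z}{\df\varphi}$ at $\varphi=0$ and $\frac{\df a}{\df H}\frac{\df z}{\df\varphi}$ at $\varphi=\pi$. All of these are negative, so the map is a diffeomorphism onto its image. The image is the stated set because $C_H$ shrinks to the origin. In (b), the points of $C_{H'}$ with $z=0$ lie in $\Omega_H$, and those with $x=y$ lie outside.
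\end{proof}

Define $x(v)$ by $u(x(v))=\mathrm e^{-v}u(y)$, so that $\sinh v\,\df v=\rho^2r(y)^{-1/2}(x-y)r^{-3/2}\df x$. The primitive $\cosh v$ is an odd function of $u$, so it is the one that computes finite parts. Therefore
\begin{equation}\label{eq:sinh}
\frac{\rho^2}{\sqrt{r(y)}}\,F=\int_0^\infty\bigl(q(x(-v))-q(a)\bigr)\sinh v\,\df v-q(a).
\end{equation}
If $\delta<0$, then $q\leq q(a)$ on $[a,b]$, and hence $F<0$ on all of $\mathcal R$. In the next two subsections we assume that $\delta>0$, and we rescale the metric so that $\delta=1$ and $q=\sqrt{1-x^2}$.

\subsection{The zero set of $F$}
If $a=-b$, then $y=0$ and an integration by parts gives
\begin{equation}\label{eq:symmetric}
bF(-b,b)=b\arctanh(b)-1,
\end{equation}
in agreement with the height computation in~\cite[\S4]{Man}. This has the sign of $b-x_0$.

\begin{lemma}\label{lem:F}
Let $(a,b)\in\mathcal R$. If $F(a,b)\geq0$, then $a\leq-\frac34$. If $F(a,b)=0$, then at this point:
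\begin{enumerate}[label=\emph{(\alph*)}]
\item $\partial_aF<0<\partial_bF$;
\item $(1-a^2)\partial_aF+(1-b^2)\partial_bF>0$, provided that $a+b<0$;
\item $b\leq x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $l_+=b-y$, $l_-=y-a$ and $\lambda=l_+/l_-\geq1$. We have
\[\frac{q(x)}{q(a)}\leq\sqrt{\frac{1+x}{1+a}}\leq1+\frac{x-a}{2(1+a)},\qquad x(-v)-a=\frac{b-a}{1+\lambda\mathrm e^{2v}}\leq2l_-\mathrm e^{-2v}.\]
As $\int_0^\infty\mathrm e^{-2v}\sinh v\,\df v=\frac13$, formula~\eqref{eq:sinh} shows that $F\geq0$ implies
\begin{equation}\label{eq:lminus}
l_-\geq3(1+a).
\end{equation}
The first assertion follows, since $l_-\leq-a$.

Assume that $F=0$, so that $A=B=0$ at $\eta=y$. At this point
\[M_+:=-\partial_\eta A=\frac1{l_+}\int_y^b\frac{(b-x)q}{r^{3/2}}\,\df x>0,\qquad M_-:=\partial_\eta B=\frac1{l_-}\int_a^y\frac{(x-a)q}{r^{3/2}}\,\df x>0.\]
Let $V$ be a polynomial of degree at most $2$, and let $A_V$ and $B_V$ be the derivatives of $A$ and $B$ when $a$, $b$ and $\eta$ all move with the flow of $V(x)\partial_x$. If we change variables by this flow, the logarithmic derivative of either integrand is
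\[\frac{V(x)-V(y)}{x-y}+V'(x)-\frac32\,\frac{V(x)-V(a)}{x-a}-\frac32\,\frac{V(x)-V(b)}{x-b}-W(x),\]
where $W=xV/(1-x^2)$. The first four terms add up to a constant, and its value is irrelevant because $A=B=0$. We thus obtain the convergent integrals
\[A_V=\int_y^b(W(b)-W)\frac{(x-y)q}{r^{3/2}}\,\df x,\qquad B_V=\int_a^y(W(a)-W)\frac{(y-x)q}{r^{3/2}}\,\df x.\]
By the chain rule, $V(a)\partial_aF+V(b)\partial_bF$ equals both $A_V-M_+\varepsilon$ and $B_V+M_-\varepsilon$, where $\varepsilon=V(a)\partial_ay+V(b)\partial_by-V(y)$. Eliminating $\varepsilon$, we find that
\begin{equation}\label{eq:sign}
V(a)\partial_aF+V(b)\partial_bF\quad\text{has the sign of}\quad\frac{A_V}{M_+}+\frac{B_V}{M_-}.
\end{equation}

(a) For $V=x-a$, the function $W$ vanishes at $a$, is negative on $(a,0)$ and increases on $[0,b]$. As $y\leq0$, both $A_V$ and $B_V$ are positive, so $\partial_bF>0$.

For $V=(x-b)(1+x)$, the function $W=-x(b-x)/(1-x)$ decreases on $[a,0]$, so $B_V>0$. Moreover, $A_V=\int_a^bgp\,u^{-1}\df x$, where $g=0$ on $[a,y]$ and
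\[g(x)=\Bigl(1+\frac{1+a}{x-a}\Bigr)\Bigl(1-\frac{l_-}{x-a}\Bigr)\quad\text{on }[y,b].\]
Since $l_-\geq1+a$ by~\eqref{eq:lminus}, $g$ is nondecreasing. Hence $gp\geq g(0)p$ and $A_V\geq g(0)N_+\geq0$. As $V(a)<0$, we get $\partial_aF<0$.

(b) Now $\lambda>1$ and $y<0$. Take $V=1-x^2$, so that $W=x$. The substitutions $x=y\pm l_\pm\zeta$ give $A_V/M_+=l_+^2\bar\zeta_+$ and $B_V/M_-=-l_-^2\bar\zeta_-$, where $\bar\zeta_\pm$ is the mean of $\zeta\in[0,1]$ with respect to the weight
\[g_\pm(\zeta)=\frac{q(y\pm l_\pm\zeta)}{\sqrt{1-\zeta}\,(1+\lambda^{\pm1}\zeta)^{3/2}}.\]
By~\eqref{eq:sign}, we must show that $\lambda^2\bar\zeta_+>\bar\zeta_-$. We factor
\[\Bigl(\frac{g_+}{g_-}\Bigr)^2=\frac{1+y+l_+\zeta}{1-y+l_-\zeta}\cdot\frac{1-y-l_+\zeta}{1+y-l_-\zeta}\cdot\Bigl(\frac{1+\zeta/\lambda}{1+\lambda\zeta}\Bigr)^3.\]
The first factor is strictly increasing, and the third takes values in $[\lambda^{-3},1]$. The second is nondecreasing unless $\frac{1-y}{1+y}<\lambda$. In that case it decreases from $\frac{1-y}{1+y}$ to $\frac{1-b}{1+a}>1$, so it takes values in $[1,\lambda]$. In both cases $g_+=g_-k_1k_2$ with positive functions $k_1$ and $k_2$ such that $k_1$ is strictly increasing and $\max k_2\leq\lambda^2\min k_2$. Multiplying the weight by $k_1$ strictly increases the mean of $\zeta$, and multiplying it by $k_2$ divides the mean by at most $\lambda^2$. This proves (b).

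(c) Since $N_+/\rho$ increases with $a$, the segment from $(a,b)$ to $(-b,b)$ lies in $\mathcal R$. By (a) and $(\star)$, $F(-b,b)\leq0$, and~\eqref{eq:symmetric} gives $b\leq x_0$.
\end{proof}

\subsection{The end of the family}
Lemma~\ref{lem:F}(a) will reduce the problem to the sign of $F(a_0,b_0)$, so we need to know how the solution of~\eqref{eq:limit} moves with $b$ and $d$. Let $-1\leq d<-b<0$ and $d<a\leq-b$. Define $s$, $\psi=\arctan\frac1{su}$ and the probability measure $\omega$ on $[a,b]$ as in~\eqref{eq:omega}. Then~\eqref{eq:limit} reads
\[\Phi(a,b,d):=\int q\,\df\omega-q(b)=0.\]
The quantity $\tan^2\psi$ is a cross-ratio of $x$, $a$, $b$ and $d$, so $\omega$ is equivariant under M\"obius maps. Hence, for every polynomial $V$ of degree at most $2$,
\begin{equation}\label{eq:Phi}
V(a)\partial_a\Phi+V(b)\partial_b\Phi+V(d)\partial_d\Phi=V(b)p(b)-\int Vp\,\df\omega.
\end{equation}
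The choice $V=(b-x)(x-d)$ shows that $\partial_a\Phi$ is a positive multiple of $-N_-$, which is positive because $\mu\leq0$. Also, $\Phi>0$ at $a=-b$, and $\Phi\to q(d)-q(b)<0$ as $a\to d$. So~\eqref{eq:limit} has a unique solution $a(b,d)\in(d,-b)$, and it is analytic in $(b,d)$. Since $u\psi$ is a strictly decreasing function of $x$, this solution satisfies $0=\int p\psi<u(0)\psi(0)N_+$. Thus $(a(b,d),b)\in\mathcal R$, and we can define
\[G(b,d)=F(a(b,d),b).\]
This function extends continuously to $d=-b>-1$, with $G(b,-b)=F(-b,b)$.

\begin{lemma}\label{lem:G}
Suppose that $G(b,d)=0$, where $-1\leq d<-b<0$. The derivative $\dot G$ of $G$ in the direction
\[\dot b=-q(b)^2,\qquad\dot d=-q(d)^2-\chi\,(d^2-b^2)\]
is negative in each of the following cases:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\chi=1$ and $b-d\leq2x_0$;
\item $\chi\leq q(d)/(q(b)+q(d))$.
\end{enumerate}
\end{lemma}

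\begin{proof}
Write $a=a(b,d)$, $q_a=q(a)$ and $q_b=q(b)$. We have
\[\dot G=-(q_a^2\partial_aF+q_b^2\partial_bF)+(\dot a+q_a^2)\partial_aF,\]
so by Lemma~\ref{lem:F} it suffices to prove that $\dot a+q_a^2>0$. Let $L=b-d$, $\Delta=-d-b$ and $X=x-d\in[Ls^2,L]$, so that $d^2-b^2=L\Delta$. Where $\Phi=0$, we have $\partial_d\Phi=\int(q-q_b)X^{-1}\df\omega$. Differentiating $\Phi=0$ and adding~\eqref{eq:Phi} with $V=1-x^2$, we obtain
\begin{equation}\label{eq:adot}
(\dot a+q_a^2)\,\partial_a\Phi=\int(b-x)q\,\df\omega-\chi L\Delta\int\frac{q_b-q}X\,\df\omega.
\end{equation}
Let $\langle\cdot\rangle$ denote the mean with respect to $(b-x)\,\df\omega$. Since $q_b^2-q^2=(b-x)(\Delta-X)$, the equation $\Phi=0$ says that $\langle(\Delta-X)/(q+q_b)\rangle=0$. So the right-hand side of~\eqref{eq:adot} is a positive multiple of
\begin{equation}\label{eq:mean}
\langle q\rangle-\chi L\Bigl\langle\frac{(\Delta-X)^2}{X(q+q_b)}\Bigr\rangle.
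\end{equation}

The integrals of $X^{-1}$, $X$ and $X^2$ with respect to $\omega$ are $\frac{1+s^2}{2Ls^2}$, $Ls$ and $\frac12L^2s(1+s^2)$, respectively. As $b-x=L-X$, it follows that
\[\langle X\rangle=\tfrac12Ls(1+s),\qquad\langle X^{-1}\rangle=\frac{1+s}{2Ls^2}.\]
Jensen's inequality $\int q^2\df\omega\geq q_b^2$ means that $\Delta\leq\langle X\rangle$, and $a<-b$ means that $\Delta>Ls^2$. The expression $\Delta^2\langle X^{-1}\rangle-2\Delta+\langle X\rangle$ is convex in $\Delta$, and evaluating it at these two bounds gives
\[\Bigl\langle\frac{(\Delta-X)^2}X\Bigr\rangle\leq\max\Bigl\{\frac{L(1+s)(1-s)^2}8,\frac{Ls(1-s)^2}2\Bigr\}\leq\frac L8.\]
Since $q\geq q_a$ on $[a,b]$, the quantity~\eqref{eq:mean} is positive as soon as
\begin{equation}\label{eq:enough}
\tfrac18\chi L^2<q_a(q_a+q_b).
\end{equation}
The bound $\Delta\leq\langle X\rangle$ also gives
\[-a=\tfrac12(L+\Delta)-Ls^2\leq L\bigl(\tfrac12+\tfrac14s-\tfrac34s^2\bigr)\leq\tfrac{25}{48}L.\]

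We finish by using $x_0<0.84$. In case (a), $L<1.68$ and $-a<\frac78$, so $\frac18L^2<0.36<\frac{15}{32}<2q_a^2$, which implies~\eqref{eq:enough}. In case (b), Lemma~\ref{lem:F}(c) gives $b<0.84$, so $L<1.84$ and $-a<0.96$. Then $q_a>0.28$ and $q_b>0.54$, whence $\frac18L^2<0.43<(q_a+q_b)^2$. This implies~\eqref{eq:enough}, because $q(d)<q_a$ gives $\chi\leq q_a/(q_a+q_b)$.
\end{proof}

\subsection{The critical angle}
We return to an arbitrary $\delta\neq0$, keeping the function $G$ defined above.

\begin{theorem}\label{thm:nested}
There is an angle $\vartheta_*=\vartheta_*(\kappa,\tau)\in[\arcsin(x_0),\frac\pi2]$ such that the curves $C_H$, $H>H_0$, are pairwise disjoint if and only if $\vartheta\leq\vartheta_*$. In that case they foliate $\Omega-\{(0,0)\}$. The angle $\vartheta_*$ is given as follows.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $(1-x_0^2)\kappa\leq4\tau^2$, then $\vartheta_*=\frac\pi2$.
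\item If $\tau=0<\kappa$, then $\vartheta_*=\arcsin(x_0)$.
\item If $0<4\tau^2<(1-x_0^2)\kappa$, then $\vartheta_*$ is the only zero of $\vartheta\mapsto G(\sqrt\delta\,x_+,\sqrt\delta\,x_-)$, and $\arcsin(x_0)<\vartheta_*<\frac\pi2$. Moreover, $\vartheta\leq\vartheta_*$ whenever $\delta D\leq x_0^2\kappa^2$.
\end{enumerate}
If $\vartheta>\vartheta_*$, there is $H_1>H_0$ such that the curves with $H>H_1$ form a foliation, and each curve with $H<H_1$ meets nearby ones.
\end{theorem}

\begin{proof}
If $\delta<0$, then $F<0$ by~\eqref{eq:sinh}, and Lemma~\ref{lem:criterion} applies for every $\vartheta$. So we may assume that $\delta=1$. Along the family of tubes, Lemmas~\ref{lem:family} and~\ref{lem:F} show that $F<0$ for large $H$ and that $\frac{\df F}{\df H}<0$ at each zero. By $(\star)$, either $F<0$ on $(H_0,\infty)$, or there is $H_1>H_0$ such that $F>0$ on $(H_0,H_1)$ and $F<0$ on $(H_1,\infty)$. By Lemma~\ref{lem:criterion}, it remains to decide when the first alternative holds.

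If $\tau=0$, then $a=-b$, and $b$ increases to $x_+=\sin\vartheta$ as $H$ decreases to $0$. Item (b) follows from~\eqref{eq:symmetric}.

Assume that $\tau>0$. By Lemma~\ref{lem:end}, $F\to G(x_+,x_-)$ as $H\to H_0$. If this limit is zero, then $\partial_aF<0<\partial_bF$ near $(a_0,b_0)$, so $F<0$ for $H$ close to $H_0$. Hence the first alternative holds if and only if $G(x_+,x_-)\leq0$. Write $\kappa=1/\sin^2\alpha$, $2\tau=\cot\alpha$ and $\sin\beta=c\sin\alpha$, where $0\leq\beta<\alpha<\frac\pi2$. Then $\beta$ is a decreasing function of $\vartheta$, and
\[x_+=\sin(\alpha-\beta),\qquad x_-=-\sin(\alpha+\beta),\qquad L:=x_+-x_-=2\sin\alpha\cos\beta=\tfrac2\kappa\sqrt D.\]

Suppose first that $L<2x_0$, and move $(b,d)$ along the segment from $(\frac L2,-\frac L2)$ to $(x_+,x_-)$. At the starting point $G<0$ by~\eqref{eq:symmetric}, and the direction of the segment is that of Lemma~\ref{lem:G}(a). By $(\star)$, $G(x_+,x_-)<0$. By continuity, $G(x_+,x_-)\leq0$ whenever $L\leq2x_0$, that is, whenever $\delta D\leq x_0^2\kappa^2$. This proves (a), since~\eqref{eq:manzano} is equivalent to $\sin\alpha\leq x_0$.

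Finally, let $\sin\alpha>x_0$. For $\beta=0$ we have $G>0$ by~\eqref{eq:symmetric}. For $\vartheta\leq\arcsin(x_0)$ we have $G<0$, because
\[\tfrac14L^2\leq\sin^2\alpha\,\bigl(1-(1-x_0^2)\sin^2\alpha\bigr)<x_0^2;\]
the last step uses that $\zeta(1-(1-x_0^2)\zeta)$ increases on $[0,1]$. Along the curve $\beta\mapsto(b,d)=(x_+,x_-)$, we have $\partial_\beta b=-q(b)$ and $\partial_\beta d\geq-q(d)$. After multiplication by $q(b)$, this is a direction as in Lemma~\ref{lem:G}(b). By $(\star)$, $G$ has exactly one zero on $0<\beta<\alpha$, and it is positive before it and negative after it. This proves (c).
\end{proof}

\section{Embeddedness and foliation}\label{sec:foliation}

It remains to pass from the strip to $\E(\kappa,\tau)$. We say that the family $\mathcal T=\{T_H:H>H_0\}$ \emph{foliates} if the tubes are embedded, are pairwise disjoint, and are the leaves of a foliation of an open set.

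\begin{theorem}\label{thm:foliation}
Let $\kappa\neq4\tau^2$ and $\tau\geq0$, and let $\Gamma\subset\E(\kappa,\tau)$ be a geodesic making an angle $\vartheta\in(0,\frac\pi2]$ with the fibers. The family $\mathcal T$ of tubes around $\Gamma$ foliates if and only if $\vartheta\leq\vartheta_*(\kappa,\tau)$ and, in case $\kappa>0$ and $\tau>0$,
\begin{equation}\label{eq:integer}
n(\vartheta):=\frac{8\tau\sqrt D}{\delta\cos\vartheta+2\tau\sqrt D}\in\Z.
\end{equation}
In particular, $\mathcal T$ always foliates if $\kappa\leq0$. When $\mathcal T$ foliates, the foliated set is $U-\Gamma$, where $U$ is as follows.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $\kappa\leq0$ and $\pi(\Gamma)$ is a geodesic or a hypercycle, then $U=\E(\kappa,\tau)$.
\item If $\pi(\Gamma)$ is a horocycle, then $U$ is the preimage under $\pi$ of an open horodisk.
\item If $\pi(\Gamma)$ is a circle and $\tau\cos\vartheta\neq0$, then $U$ lies at bounded distance from $\Gamma$, and $\partial U$ consists of an axis and an invariant surface of mean curvature $H_0$.
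\item If $\kappa>0$ and $\tau\cos\vartheta=0$, then $U$ is one of the two components of the complement of a minimal helicoid. The other component is a vertical translate of $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\vartheta>\vartheta_*$, then two distinct tubes meet by Theorem~\ref{thm:nested}. Assume that $\vartheta\leq\vartheta_*$, so that the curves $C_H$ foliate $\Omega-\{(0,0)\}$. Let $\widetilde U=\{(x,t,z):(x,z)\in\Omega\}$ and $U=\Theta(\widetilde U)$. In Cases A and B, $\Theta$ is an isometry, so $\mathcal T$ foliates, and Lemma~\ref{lem:end} gives (a) and (b).

Consider Case C. We have $\Lambda_+>0$, because $\tau=c=0$ is excluded by $\vartheta\leq\vartheta_*$. By~\eqref{eq:deck}, the deck transformations change $z$ by the elements of the group $\Lambda=\Lambda_+\Z$ if $\kappa\leq0$, or $\Lambda=\Lambda_+\Z+\Lambda_-\Z$ if $\kappa>0$. Since $z_H$ decreases with $H$, Lemma~\ref{lem:end}(c) shows that the supremum of $|z|$ on $\Omega$ is exactly $h_0=\frac14\Lambda_+$.

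Suppose that $\Lambda$ has no element in $(0,\frac12\Lambda_+)$. Then each deck transformation either moves $\widetilde U$ off itself or fixes $(x,z)$, and in the latter case it preserves each leaf. So the foliation descends to $U-\Gamma$, with embedded leaves. Suppose instead that $\Lambda$ contains some $\ell\in(0,\frac12\Lambda_+)$. For $H$ close to $H_0$, there is $x$ with $z_H(x)=\frac\ell2<\max z_H$. The points $(x,\pm\frac\ell2)$ of $C_H$ represent the same orbit, and the slopes of $C_H$ at them are opposite and nonzero. So $T_H$ crosses itself.

Therefore $\mathcal T$ foliates if and only if $\Lambda$ is $\Lambda_+\Z$ or $\frac12\Lambda_+\Z$. This is automatic if $\kappa\leq0$, and also if $\tau=0$, where $\Lambda_-=\Lambda_+$. In a Berger sphere it means that $2\Lambda_-/\Lambda_+\in\Z$. As $\kappa\,w(x_\pm)=\delta c\pm2\tau\sqrt D$, we have $2-2\Lambda_-/\Lambda_+=n(\vartheta)$, which gives~\eqref{eq:integer}.

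Item (c) follows from Lemma~\ref{lem:end}(c). In (d), we have $\Omega=I\times(-h_0,h_0)$ and $\Lambda=4h_0\Z$. The lines $z=\pm h_0$ generate two minimal strips ruled by horizontal geodesics. They differ by a half-turn about the axes, along which they join to form the helicoid. The vertical translation by $2h_0$ exchanges its two sides.
\end{proof}

\begin{remark}
In a Berger sphere, $n(\vartheta)$ runs strictly monotonically from $16\tau^2/\kappa$ to $4$ as $\vartheta$ goes from $0$ to $\frac\pi2$. Since $n(\frac\pi2)=4$, Theorem~\ref{thm:foliation} reduces to the criterion~\eqref{eq:manzano} for horizontal geodesics; the foliation in~\cite[Thm.~4.1]{Man} is obtained from (d) by adding the helicoid and the translated tubes. The other angles satisfying~\eqref{eq:integer} correspond to the integers strictly between $4$ and $16\tau^2/\kappa$. For example, if $16\tau^2>5\kappa$, the value $n=5$ gives a geodesic that is a $(2,3)$ torus knot, and the tubes around it form a foliation by knotted tori.
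\end{remark}

We conclude by showing that the foliations in (b) and (c) cannot be completed, even if we allow profile curves that meet or enclose an axis.

\begin{proposition}\label{prop:global}
Assume that $\tau\cos\vartheta\neq0$ and that $\pi(\Gamma)$ is a circle or a horocycle. If $\kappa\leq0$, then $\E(\kappa,\tau)-\Gamma$ has no foliation by cylinders of constant mean curvature invariant under the translations along $\Gamma$. If $\kappa>0$, $\Gamma$ is closed and $\Gamma'$ is any other orbit, then $\E(\kappa,\tau)-(\Gamma\cup\Gamma')$ has no foliation by invariant tori of constant mean curvature.
\end{proposition}

\begin{proof}
Suppose that there is such a foliation. In Case B, each leaf is a vertical translate of some $T_H$, so the leaves miss the region $x\leq a_0$. Hence we are in Case C.

If $\kappa>0$, the translations form a circle group. The two axes have the same length and are traversed with different speeds $q(x_\pm)$, so one of them has nontrivial isotropy. An effective circle action on a torus is free, so this axis is $\Gamma'$ and the action is free elsewhere. For either sign of $\kappa$, the orbit space (without $\Gamma'$) is then a plane. It consists of a cylinder $I\times(\R/\ell\Z)$, where $\ell>0$ generates the group $\Lambda$ of the previous proof, and a point $o$ representing an axis. The leaves project to Jordan curves that foliate this plane minus the point $\Gamma$. By Reeb stability, they form a continuous family, parametrized by $\R$, going from $\Gamma$ to infinity. Call a leaf \emph{round} if $x$ is constant on it.

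Consider a non-round leaf enclosing $o$. Its lift to the strip is an embedded curve~\eqref{eq:profile} with $2j|\Pi|=\ell$ for some integer $j\geq1$. This curve is symmetric about the lines $z=0$ and $z=\Pi$. If $m$ changed sign, the arc $0<\varphi<\pi$ would meet one of these lines, which would produce a double point. So we may assume that $m>0$ on $[a,b]$. The computation leading to~\eqref{eq:Z} applies with $-f_a$ in place of $f_a$, and $S$ now runs once through $\R\cup\{\infty\}$. Thus $\int_a^bm/(P\sqrt R)=\pi/\sqrt D$, and $\Pi=\pi q(\bar x)/\sqrt D$ for some $\bar x\in(a,b)$.

The period $\Pi$ depends continuously on $(a,b)$ and takes values in the discrete set $\{\ell/(2j)\}$, so it is constant along any interval of such leaves. Since $q$ takes each value at most twice, every leaf in this interval meets one of at most two fixed circles $x=\pm\bar x$. Consequently these leaves can neither go to infinity nor converge to a round leaf. All leaves far from $\Gamma$ enclose $o$, so there must be a round leaf. The round leaves form a closed set and stay away from $\Gamma$, so there is a first one. The leaves just before it are non-round, enclose $o$ and converge to it, which is a contradiction.
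\end{proof}

\end{document}
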